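\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of strongly distributional chaos]{A short proof of strongly distributional chaos for irregular orbits that are not uniformly hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Tian proved that if a diffeomorphism has a homoclinic class that is not uniformly hyperbolic, or is $C^{1+\gamma}$ and has a hyperbolic ergodic measure whose support is not uniformly hyperbolic, then its irregular points that are not uniformly hyperbolic form a strongly distributional chaotic set. We give a short proof of their theorem, including its refinements for level sets, recurrence and local unstable manifolds. All points of our scrambled set follow the same sequence of periodic orbits and differ only in their phases. A single bound on the total shadowing error gives their limit sets, their limit measures and the chaos.
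\end{abstract}

\maketitle

\section{Introduction}

Birkhoff averages converge almost everywhere for every invariant measure, and yet the points where they diverge can carry rich dynamics. Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold $M$. For $x\in M$, let $V_f(x)$ be the set of subsequential limits of the empirical measures
$$\cE_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}.$$
The \emph{irregular set} $IR(f)$ consists of the points at which the averages of some continuous function diverge. Its complement $QR(f)$ consists of the points for which $V_f(x)$ is a single measure. For full shifts and uniformly hyperbolic systems, $IR(f)$ has full topological entropy \cite{PP,BS}. Under the specification property, Chen and Tian \cite{CT} found in it distributional chaos of type 1 (DC1), a notion of Schweizer and Sm\'{\i}tal \cite{SS} that strengthens Li--Yorke chaos \cite{LY}.

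Beyond uniform hyperbolicity, these results apply inside each horseshoe, but they say nothing about orbits that lie in no hyperbolic set. Hou and Tian \cite{HT} proved that irregular orbits of this kind exhibit a chaos even stronger than DC1; they treat entropy in \cite{HT2}. The purpose of this paper is to give a simpler proof of their theorem.

We first recall their definitions. Let $\mathcal A$ be the set of nondecreasing maps $\alpha:\mathbb N\to[0,\infty)$ with $\alpha(n)\to\infty$ and $\alpha(n)/n\to0$. Put
\begin{align*}
\Phi^{(n)}_{xy}(t)&=\frac1n\,\big|\{0\le j<n: d(f^jx,f^jy)<t\}\big|,\\
\Phi^{(n)}_{xy}(t,\alpha)&=\frac1n\,\Big|\Big\{1\le i\le n: \sum_{j=0}^{i-1}d(f^jx,f^jy)<\alpha(i)t\Big\}\Big|.
\end{align*}
A set is \emph{$\alpha$-DC1-scrambled} if any two distinct points $x,y$ of it satisfy
$$\liminf_{n\to\infty}\Phi^{(n)}_{xy}(\tau)=0\ \text{ for some }\tau>0,\qquad
\limsup_{n\to\infty}\Phi^{(n)}_{xy}(t,\alpha)=1\ \text{ for all }t>0.$$
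A set is \emph{strongly distributional chaotic} if, for each $\alpha\in\mathcal A$, it contains an uncountable $\alpha$-DC1-scrambled set.

Two periodic saddles are \emph{homoclinically related} if the unstable manifold of each orbit has a transverse intersection with the stable manifold of the other. The \emph{homoclinic class} $H(p)$ is the closure of the set of saddles related to $p$, and it is \emph{nontrivial} if it is more than the orbit of $p$. An ergodic measure is \emph{hyperbolic} if its Lyapunov exponents are nonzero and take both signs. We write $\omega(f,x)$ for the $\omega$-limit set, $Rec$ for the set of points with $x\in\omega(f,x)$, and $Trans$ for the set of points with $\omega(f,x)=M$.

Call a point \emph{uniformly hyperbolic} if the closure of its forward orbit is a uniformly hyperbolic set, and call an invariant measure $\mu$ \emph{uniformly hyperbolic} if its support $S_\mu$ is such a set. Among the points $x$ that are \emph{not} uniformly hyperbolic, we single out three subsets:
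\begin{itemize}
\item $N_{all}$, where every measure in $V_f(x)$ is uniformly hyperbolic;
\item $N_{mix}$, where some measure in $V_f(x)$ is uniformly hyperbolic and another is not;
\item $N_{one}$, where $V_f(x)$ consists of one uniformly hyperbolic measure.
\end{itemize}

\begin{maintheorem}[Hou--Tian \cite{HT}]\label{thmA}
Suppose that $f$ has a nontrivial homoclinic class $H(p)$ that is not uniformly hyperbolic, or that $f$ is $C^{1+\gamma}$, $\gamma>0$, and has a hyperbolic ergodic measure $\mu$ with $S_\mu$ not uniformly hyperbolic. Then each of the following sets is strongly distributional chaotic:
\begin{description}
\item[(a)] $IR(f)\cap Rec\cap N_{all}$;
\item[(b)] $IR(f)\cap Rec\cap N_{mix}$;
\item[(c)] $QR(f)\cap Rec\cap N_{one}$.
\end{description}
When $H(p)=M$ or $S_\mu=M$, the same holds with $Trans$ in place of $Rec$.
\end{maintheorem}

The second theorem also prescribes Birkhoff averages and the frequency of recurrence. For $\varphi\in C^0(M,\mathbb R)$ and $a\le b$, let
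$$I_\varphi[a,b]=\Big\{x\in M:\ \liminf_{n\to\infty}\int\varphi\,d\cE_n(x)=a,\ \ \limsup_{n\to\infty}\int\varphi\,d\cE_n(x)=b\Big\}.$$
Let $Rec^{low}$, $Rec^{up}$ and $Rec^{up}_{Ban}$ be the sets of points $x$ such that, for every open ball $B$ centered at $x$, the set $\{n\ge1:f^nx\in B\}$ has positive lower density, upper density and upper Banach density, respectively. The upper Banach density of $S\subset\mathbb N$ is $\limsup_{|I|\to\infty}|S\cap I|/|I|$, taken over intervals $I$.

\begin{maintheorem}[Hou--Tian \cite{HT}]\label{thmB}
Under the hypothesis of Theorem \ref{thmA}, there are a nonempty compact convex set $K_0$ of invariant measures and an open dense set $\mathcal R\subset C^0(M,\mathbb R)$ with the following property. For $\varphi\in\mathcal R$ the interval $\{\int\varphi\,dm:m\in K_0\}$ has nonempty interior, and for all $a\le b$ in this interior each of the following sets is strongly distributional chaotic:
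\begin{description}
\item[(a)] $(Rec^{up}_{Ban}\setminus Rec^{up})\cap I_\varphi[a,b]\cap N_{all}$;
\item[(b)] $(Rec^{up}\setminus Rec^{low})\cap I_\varphi[a,b]\cap N_{all}$;
\item[(c)] $(Rec^{up}\setminus Rec^{low})\cap I_\varphi[a,b]\cap N_{mix}$;
\item[(d)] $(Rec^{up}_{Ban}\setminus Rec^{up})\cap QR(f)\cap N_{one}$.
\end{description}
When $H(p)=M$ or $S_\mu=M$, the same holds for their intersections with $Trans$.
\end{maintheorem}

As in \cite[Section 5]{HT}, the scrambled sets can be placed in any nonempty open subset of the homoclinic class, or in any local unstable manifold of a saddle related to $p$; see Section \ref{sec4}.

The proof in \cite{HT} uses an exponential specification property to interleave three kinds of orbit segments: visits to finite nets, pieces of generic orbits, and pairs of pieces that stay apart. The generic orbits come from entropy-density. The pairs come from distal pairs in minimal sets, by way of an approximation theorem of Li and Oprocha \cite{LO} and a further construction from \cite{CT}. The whole construction is made for a power of $f$ and then transferred back to $f$. Later work on non-recurrent points \cite{CHLT} and on non-uniform specification \cite{Yu} also starts from distal pairs.

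We use one kind of segment. At stage $k$ every point follows the same periodic orbit $O_k$, which is almost dense in the class and whose measure is close to a prescribed one. It does so either on time or shifted by the period of $p$. Two points with the same phase stay together, and two points with different phases stay apart most of the time. The \emph{sum} of the shadowing errors over a stage is bounded independently of the lengths of all the stages (Lemma \ref{lem-glue}), and everything follows from this bound once the stages are long. This removes the need for entropy-density, minimal sets, the construction of pairs from \cite{CT}, and the transfer from a power of $f$. The only dynamical results we quote are the classical ones in Section \ref{sec2}.

Several ideas are borrowed. From \cite{HT} we keep the increasing horseshoes, the successive corrections with summable errors, and the reduction to saturated sets; our sets of measures in Section \ref{sec4} are variants of theirs. Prescribing $V_f(x)$ by following periodic orbits for rapidly growing times is Sigmund's method \cite{Sig70,Sig74}; see also \cite{PS}. Lemma \ref{lem-two} is the gluing step in Bowen's proof of specification \cite{Bowen}. The phase shift is a periodic counterpart of the distal pair $(x,fx)$ in a minimal set used in \cite{CT,HT}.

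\smallskip
\textbf{Organization of this paper.} Section \ref{sec2} lists the classical facts. In Section \ref{sec3} we construct scrambled sets inside saturated sets. Theorems \ref{thmA} and \ref{thmB} are deduced in Section \ref{sec4}, and Section \ref{sec5} contains two comments.

\section{Preliminaries}\label{sec2}

\subsection{Measures}
Rescaling the metric, we assume $d\le1$. For a finite signed measure $\sigma$, let $\|\sigma\|$ be the supremum of $\int\psi\,d\sigma$ over $1$-Lipschitz functions $\psi$ with $|\psi|\le1$. This norm induces the weak$^*$ topology on probability measures, and $\|\delta_u-\delta_v\|\le d(u,v)$. We write $[m,m']$ for the segment joining two measures, $\cM_f(\Lambda)$ for the set of invariant probability measures on $\Lambda$, and $m_q$ for the one on the orbit of a periodic point $q$. If $q$ has period $\pi$, then complete periods cancel, so that
\begin{equation}\label{eq-per}
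\Big\|\sum_{j=0}^{n-1}\delta_{f^jq}-n\,m_q\Big\|\le\pi\qquad(n\ge0).
\end{equation}
Recall that $m\mapsto m(A)$ is lower semicontinuous for open $A$ and upper semicontinuous for closed $A$.

\subsection{Homoclinic classes and horseshoes}
Let $H=H(p)$ be a nontrivial homoclinic class, let $\ell$ be the period of $p$, and let $P$ be the countable set of saddles homoclinically related to $p$, including $p$. For $z\in P$, the local unstable manifold $W^u_\eps(z)$ is the set of $x$ such that $d(f^{-j}x,f^{-j}z)$ is at most $\eps$ for $j\ge0$ and tends to $0$ as $j\to\infty$.

A \emph{horseshoe} is a transitive, locally maximal, hyperbolic Cantor set. Its periodic points are dense in it and related to each other. A horseshoe or a saddle orbit, together with a further periodic orbit related to it, is contained in a horseshoe (\cite[Lemma 8]{New}; see also \cite{Ano}). Adding the orbits of $P$ one at a time gives horseshoes
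$$p\in\Lambda_1\subset\Lambda_2\subset\cdots\subset H$$
such that $P$ is the set of periodic points of $\bigcup_n\Lambda_n$. In particular $H$ has no isolated points. Each $\Lambda=\Lambda_n$ has the following properties, with constants depending on $n$.

\begin{description}
\item[(H1)] \emph{Spectral decomposition} \cite[\S18.3]{KH}. The set $\Lambda$ is a disjoint union of finitely many compact \emph{pieces}, which $f$ permutes cyclically. Their number divides $\ell$, because $p\in\Lambda$, and $f^\ell$ is topologically mixing on each piece.
\item[(H2)] \emph{Shadowing} \cite[\S18.1]{KH}. For every $\beta>0$ there is $\delta>0$ such that, if $(u_j)_{j\in\mathbb Z}\subset\Lambda$ and $d(fu_j,u_{j+1})<\delta$ for all $j$, then some $w\in\Lambda$ has $d(f^jw,u_j)\le\beta$ for all $j$.
\item[(H3)] \emph{Stable manifold theorem} \cite[\S6.4]{KH}. There are $c,\beta_0>0$ and $\lambda\in(0,1)$ such that, if $u,v\in\Lambda$ and $d(f^ju,f^jv)\le\beta\le\beta_0$ for all $j\ge0$, then $d(f^ju,f^jv)\le c\lambda^j\beta$ for all $j\ge0$. The same holds for $f^{-1}$.
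\item[(H4)] \emph{Sigmund's theorem} \cite{Sig70}. Periodic measures are dense in $\cM_f(\Lambda)$.
\end{description}
We put $\cM_H=\overline{\bigcup_n\cM_f(\Lambda_n)}$. This set is compact and convex, and by (H4) it is the closure of $\{m_q:q\in P\}$.

\subsection{Hyperbolic ergodic measures}
The next theorem is due to Katok \cite{Katok}; see also \cite[\S S.5]{KH} and \cite[Section 2]{BCS}.

\begin{Thm}\label{thm-katok}
The support of a hyperbolic ergodic measure of a $C^{1+\gamma}$ diffeomorphism is contained in a homoclinic class.
\end{Thm}

\section{Saturated sets}\label{sec3}

The \emph{saturated set} of a set $K$ of measures is $\{x:V_f(x)=K\}$. Keeping the notation of Section \ref{sec2}, we consider its subset
$$G_K^H=\{x\in H:\ V_f(x)=K,\ \omega(f,x)=H\}.$$

\begin{maintheorem}\label{thmC}
Let $H$ be a nontrivial homoclinic class and let $K\subset\cM_H$ be compact and connected. Suppose that the support of some $\nu\in K$ contains no fixed point of $f^\ell$. Then $G^H_K\cap W^u_\eps(z)$ is strongly distributional chaotic for every $z\in P$ and $\eps>0$.
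\end{maintheorem}

\subsection{Some lemmas}

\begin{Lem}\label{lem-dense}
For every $m\in\cM_H$ and $\eta>0$ there is $q\in P$ such that $\|m_q-m\|<\eta$ and the orbit of $q$ is $\eta$-dense in $H$.
\end{Lem}

\begin{proof}
Cover $H$ by open balls of radius $\eta/2$ with centers $u_1,\dots,u_r\in P$. The probability measures that are at distance less than $\eta$ from $m$ and give positive mass to each ball form an open set. This set meets some $\cM_f(\Lambda_n)$: take a measure of $\bigcup_n\cM_f(\Lambda_n)$ close to $m$ and mix in $m_{u_1},\dots,m_{u_r}$ with small positive weights. By (H4) it contains some $m_q$ with $q\in P$.
\end{proof}

\begin{Lem}\label{lem-two}
Let $X$ be a piece of some $\Lambda_n$ and let $\eta>0$. There is a constant $C(X,\eta)$ such that, for all $u,v\in X$ and $T\in\ell\mathbb Z$, some $w\in X$ satisfies
$$\sum_{j\le T}d(f^jw,f^ju)\le\eta,\qquad \sum_{j\ge T}d(f^jw,f^jv)\le C(X,\eta).$$
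\end{Lem}

\begin{proof}
Since $f^TX=X$, we may assume $T=0$. Take $\beta>0$ so small that $2\beta\le\beta_0$, that $2c\beta/(1-\lambda)\le\eta$, and that distinct pieces are more than $2\beta$ apart. Take $\delta\le\beta$ from (H2). Cover $X$ by finitely many nonempty relatively open sets of diameter less than $\delta$. By (H1) there is a positive multiple $N$ of $\ell$ such that the $f^N$-image of each of these sets meets all of them.

Given $u,v\in X$, there is therefore $y\in X$ with $d(y,u)<\delta$ and $d(f^Ny,f^Nv)<\delta$. Apply (H2) to the sequence
$$\dots,f^{-2}u,\ f^{-1}u,\ y,\ fy,\dots,f^{N-1}y,\ f^Nv,\ f^{N+1}v,\dots$$
The resulting point $w$ has $d(f^jw,f^ju)\le2\beta$ for $j\le0$ and $d(f^jw,f^jv)\le\beta$ for $j\ge N$. Hence $w\in X$, and (H3) gives both bounds with $C(X,\eta)=N+\eta$.
\end{proof}

The point of the next lemma is that the constants $C_k$ are fixed before the times $T_k$.

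\begin{Lem}\label{lem-glue}
Let $z\in P$, let $\eps>0$, and let $O_1,O_2,\ldots\subset P$ be periodic orbits. There are points $q_k\in O_k$ and constants $C_k>0$ with the following property. For any multiples $0=T_0<T_1<\cdots$ of $\ell$ and any choice of $y_k\in\{q_k,f^\ell q_k\}$, there is $x\in H\cap W^u_\eps(z)$ such that
\begin{equation}\label{eq-glue}
\sum_{T_{k-1}\le j<T_k}d(f^jx,f^jy_k)\le C_k\qquad\text{for all }k\ge1.
\end{equation}
\end{Lem}

\begin{proof}
Choose $n_1<n_2<\cdots$ with $\{z\}\cup O_k\subset\Lambda_{n_k}$, and let $X_k$ be the piece of $\Lambda_{n_k}$ containing $z$. The set $X_k\cap X_{k+1}$ is nonempty, $f^\ell$-invariant, and both open and closed in $X_k$. So $X_k\subset X_{k+1}$ by mixing. As the pieces are permuted cyclically, we can pick $q_k\in O_k\cap X_k$, and then $f^\ell q_k\in X_k$ too. Put $C_k=C(X_k,2^{-k}\eps)+\eps$.

Now let the $T_k$ and $y_k$ be given. Starting from $x_0=z$, Lemma \ref{lem-two} gives points $x_k\in X_k$ with
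$$\sum_{j\le T_{k-1}}d(f^jx_k,f^jx_{k-1})\le2^{-k}\eps,\qquad
\sum_{j\ge T_{k-1}}d(f^jx_k,f^jy_k)\le C_k-\eps.$$
By the first bound, $x_k$ converges to some $x\in H$. Adding the first bound over all indices greater than $k$ gives
$$\sum_{j\le T_k}d(f^jx,f^jx_k)\le\eps\qquad(k\ge0).$$
For $k=0$ this shows that $x\in W^u_\eps(z)$. For $k\ge1$, together with the second bound, it gives \eqref{eq-glue}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Fix $\alpha\in\mathcal A$.

\smallskip
\textbf{Step 1: construction.} Since $K$ is compact and connected, for each $i\ge1$ there is a finite sequence in $K$ that starts and ends at $\nu$, is $1/i$-dense in $K$, and has steps shorter than $1/i$. Concatenate these into a sequence $(\nu_k)$, and let $J$ be the infinite set $\{k:\nu_k=\nu\}$. By Lemma \ref{lem-dense}, choose a periodic orbit $O_k\subset P$ that is $1/k$-dense in $H$ and whose measure $\mu_k$ is within $1/k$ of $\nu_k$. Then $\|\mu_{k+1}-\mu_k\|\to0$, the set of subsequential limits of $(\mu_k)$ is $K$, and $\mu_k\to\nu$ along $J$.

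Let $\pi_k$ be the period of $O_k$, and take $q_k$ and $C_k$ from Lemma \ref{lem-glue}. Set $T_0=0$. Given $T_{k-1}$, put
$$D_k=T_{k-1}+C_k+C_{k+1}+\pi_{k+1},$$
and choose a multiple $T_k$ of $k\ell\pi_k$ so large that
\begin{equation}\label{eq-times}
T_k\ge k\pi_kD_k\qquad\text{and}\qquad\alpha(T_k/k)\ge kD_k.
\end{equation}
Finally, fix numbers $r_k\in(0,1)$ such that $\{r_k:k\in J\}$ is dense in $(0,1)$. For $s\in(0,1)$ put
$$y_k^s=\begin{cases}q_k&\text{if }r_k<s,\\ f^\ell q_k&\text{if }r_k\ge s,\end{cases}$$
and let $x^s\in H\cap W^u_\eps(z)$ be a point given by Lemma \ref{lem-glue} for this choice. Since $d\le1$,
\begin{equation}\label{eq-main}
\sum_{0\le j<T_k}d(f^jx^s,f^jy^s_k)\le T_{k-1}+C_k\le D_k.
\end{equation}

\smallskip
\textbf{Step 2: each $x^s$ lies in $G^H_K$.} Each point of $O_k$ occurs $T_k/\pi_k\ge kD_k$ times as $f^jy^s_k$ in \eqref{eq-main}, so one of the corresponding terms is at most $1/k$. Thus the forward orbit of $x^s$ is $2/k$-dense in $H$ for every $k$. As $H$ has no isolated points, $\omega(f,x^s)=H$.

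Let $T_k\le n<T_{k+1}$. Using \eqref{eq-main} for the times before $T_k$, and \eqref{eq-glue} and \eqref{eq-per} for the remaining times, we get
$$\big\|n\,\cE_n(x^s)-T_k\mu_k-(n-T_k)\mu_{k+1}\big\|\le (T_{k-1}+C_k)+C_{k+1}+\pi_{k+1}=D_k.$$
Hence $\|\cE_n(x^s)-\mu_k\|\le1/k+\|\mu_{k+1}-\mu_k\|$, which tends to $0$. So $V_f(x^s)=K$.

\smallskip
\textbf{Step 3: the points $x^s$ are scrambled.} Let $s<s'$ and write $x=x^s$, $x'=x^{s'}$. By \eqref{eq-main},
\begin{equation}\label{eq-pair}
\sum_{0\le j<T_k}\big|d(f^jx,f^jx')-d(f^jy^s_k,f^jy^{s'}_k)\big|\le2D_k.
\end{equation}

There are infinitely many $k$ with $r_k<s$. For these $y_k^s=y_k^{s'}$, so \eqref{eq-pair} and \eqref{eq-times} give
$$\sum_{j=0}^{i-1}d(f^jx,f^jx')\le2D_k\le\frac2k\,\alpha(i)\qquad\text{for }T_k/k\le i\le T_k.$$
Thus $\Phi^{(T_k)}_{xx'}(t,\alpha)\ge1-1/k$ once $k>2/t$, and $\limsup_n\Phi^{(n)}_{xx'}(t,\alpha)=1$ for every $t>0$.

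By the hypothesis on $\nu$, there is $\tau>0$ such that the closed set
$$F=\{u\in M:d(u,f^\ell u)\le2\tau\}$$
misses $S_\nu$. Hence $\mu_k(F)\to0$ along $J$. There are infinitely many $k\in J$ with $s<r_k<s'$, and for these $y^s_k=f^\ell q_k$ and $y^{s'}_k=q_k$. If $0\le j<T_k$ and $d(f^jx,f^jx')<\tau$, then either $f^jq_k\in F$ or the $j$th term of \eqref{eq-pair} exceeds $\tau$. Therefore, along these $k$,
$$\Phi^{(T_k)}_{xx'}(\tau)\le\mu_k(F)+\frac{2D_k}{\tau T_k}\le\mu_k(F)+\frac2{\tau k}\longrightarrow0.$$
In particular $x\ne x'$. So $\{x^s:0<s<1\}$ is an uncountable $\alpha$-DC1-scrambled subset of $G^H_K\cap W^u_\eps(z)$. \qed

\section{Homoclinic classes and hyperbolic measures: proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec4}

Under the first hypothesis of Theorem \ref{thmA}, let $H=H(p)$. Under the second, let $H=H(p)$ be a class containing $S_\mu$, given by Theorem \ref{thm-katok}. In both cases $H$ is not uniformly hyperbolic, and so it is nontrivial. No point of a set $G_K^H$ is uniformly hyperbolic, and $G_K^H\subset Trans$ when $H=M$.

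We will show that each set in Theorem \ref{thmB} contains some $G^H_K$ with $K$ as in Theorem \ref{thmC}. This also proves the localized statements of \cite[Section 5]{HT}. Indeed, the scrambled sets then consist of points of $H$ with $\omega(f,x)=H$ and can be placed in any $W^u_\eps(z)$ with $z\in P$. Since $P$ is dense in $H$, they can be placed in any nonempty open subset of $H$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $K_0=\cM_H$, and let $\mathcal R$ be the set of $\varphi$ whose integral is not constant on $\cM_H$. The complement of $\mathcal R$ is a closed linear subspace, and it is proper because $\cM_H$ has more than one element. So $\mathcal R$ is open and dense. Fix $\varphi\in\mathcal R$ and $a\le b$ as in the statement.

\smallskip
\emph{The sets of measures.} By Lemma \ref{lem-dense} there are $q_-,q_+\in P$ with
$$\int\varphi\,dm_{q_-}<a\le b<\int\varphi\,dm_{q_+}.$$
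Since $H$ is infinite and the two orbits can be taken as dense as we like, we may assume that both periods exceed $\ell$. Then the union $E$ of the two orbits contains no fixed point of $f^\ell$. For $t$ between the two integrals, let $\sigma_t$ be the measure in $[m_{q_-},m_{q_+}]$ with $\int\varphi\,d\sigma_t=t$.

Enumerate $P=\{p_1,p_2,\dots\}$. For $0<\theta_n<1/n$ small enough, we can choose $a_n$ within $1/n$ of $a$ so that
$$\rho_n=(1-\theta_n)\sigma_{a_n}+\theta_nm_{p_n}\qquad\text{satisfies}\qquad\int\varphi\,d\rho_n=a.$$
Then $\rho_n\to\sigma_a$. The measure $\rho=\sum_{n\ge1}2^{-n}\rho_n$ lies in $\cM_H$, has support $H$, and also gives $\varphi$ the integral $a$. For (a), (b), (c) and (d) respectively, take
$$K_1=[\sigma_a,\sigma_b],\qquad K_2=K_1\cup\bigcup_{n\ge1}[\sigma_a,\rho_n],\qquad K_3=K_1\cup[\sigma_a,\rho],\qquad K_4=\{\sigma_a\}.$$
These are compact connected subsets of $\cM_H$; for $K_2$, compactness follows from $\rho_n\to\sigma_a$. Theorem \ref{thmC} applies to each of them with $\nu=\sigma_a$. Let $x\in G^H_{K_i}$.

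\smallskip
\emph{Averages and hyperbolicity.} For $i\le3$ the integrals of $\varphi$ over $K_i$ fill exactly $[a,b]$, so $x\in I_\varphi[a,b]$. For $i=4$ we have $x\in QR(f)$. Every measure in $K_1$, $K_2$ or $K_4$ is carried by finitely many saddle orbits and so is uniformly hyperbolic, whereas $\rho$ is not. Hence $x\in N_{all}$ for $i=1,2$, $x\in N_{mix}$ for $i=3$, and $x\in N_{one}$ for $i=4$.

\smallskip
\emph{Recurrence.} Let $B$ be an open ball centered at $x$. It contains some $p_n$, say of period $\pi$. Since $p_n\in\omega(f,x)$, the return times of $x$ to $B$ contain arbitrarily long arithmetic progressions of step $\pi$. So $x\in Rec^{up}_{Ban}$. For $i=2,3$, the set $V_f(x)$ contains $\rho_n$ or $\rho$, and both give $B$ positive mass. So in these cases $\limsup_N\cE_N(x)(B)>0$, and $x\in Rec^{up}$.

On the other hand $x\notin E$, because $\omega(f,x)$ is infinite. Take $B$ so small that $\overline B\cap E=\emptyset$. Since $\sigma_a\in V_f(x)$ and $\sigma_a(\overline B)=0$, we have $\liminf_N\cE_N(x)(B)=0$, so $x\notin Rec^{low}$. For $i=1,4$, every measure in $V_f(x)$ vanishes on $\overline B$. So in these cases $\cE_N(x)(B)\to0$, and $x\notin Rec^{up}$.

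Thus each $G^H_{K_i}$ lies in the corresponding set of Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thmB} with any $\varphi\in\mathcal R$ and $a<b$, so that $I_\varphi[a,b]\subset IR(f)$. Its sets (a), (c) and (d) are contained in the sets (a), (b) and (c) of Theorem \ref{thmA}, respectively.
\end{proof}

\section{Comments}\label{sec5}

\subsection{The measure $\nu$}
The hypothesis on $\nu$ in Theorem \ref{thmC} is used only to choose $\tau$. So, as in \cite{HT}, the separation constant depends neither on the pair nor on $\alpha$. Some such hypothesis is needed: if $p$ is a fixed point, the saturated set of $\{\delta_p\}$ contains no DC1 pair \cite[Section 7.1]{HT}.

\subsection{Other dynamical systems}
Hou and Tian state their intermediate results for abstract systems with specification or shadowing, and also apply them to non-invertible examples such as $\beta$-shifts. Our proof of Theorems \ref{thmA} and \ref{thmB} bypasses that framework, and we have not reproved it here.

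\begin{thebibliography}{99}

\bibitem{Ano} D. V. Anosov, \emph{Extension of zero-dimensional hyperbolic sets to locally maximal ones}, Sb. Math. \textbf{201} (2010), 935--946.

\bibitem{BS} L. Barreira and J. Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.

\bibitem{Bowen} R. Bowen, \emph{Periodic points and measures for Axiom A diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{154} (1971), 377--397.

\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. (2) \textbf{195} (2022), 421--508.

\bibitem{CHLT} A. Chen, X. Hou, W. Lin and X. Tian, \emph{Strongly distributional chaos in the sets of twelve different types of non-recurrent points}, arXiv:2205.13203.

\bibitem{CT} A. Chen and X. Tian, \emph{Distributional chaos in multifractal analysis, recurrence and transitivity}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 349--378.

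\bibitem{HT} X. Hou and X. Tian, \emph{Strongly distributional chaos of irregular orbits that are not uniformly hyperbolic}, arXiv:2111.06055.

\bibitem{HT2} X. Hou and X. Tian, \emph{Entropy of irregular points that are not uniformly hyperbolic}, arXiv:2111.08325.

\bibitem{Katok} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51} (1980), 137--173.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

\bibitem{LO} J. Li and P. Oprocha, \emph{Properties of invariant measures in dynamical systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2257--2294.

\bibitem{LY} T.-Y. Li and J. A. Yorke, \emph{Period three implies chaos}, Amer. Math. Monthly \textbf{82} (1975), 985--992.

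\bibitem{New} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 101--151.

\bibitem{PP} Ya. Pesin and B. Pitskel', \emph{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. \textbf{18} (1984), 307--318.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{SS} B. Schweizer and J. Sm\'{\i}tal, \emph{Measures of chaos and a spectral decomposition of dynamical systems on the interval}, Trans. Amer. Math. Soc. \textbf{344} (1994), 737--754.

\bibitem{Sig70} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. \textbf{11} (1970), 99--109.

\bibitem{Sig74} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

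\bibitem{Yu} C. Yu, \emph{Distributional chaos in over-saturated sets}, arXiv:2609.14547.

\end{thebibliography}

\end{document}
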